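\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{clm}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathbf C}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Difference terms and omitted lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a variety has a weak difference term exactly when its congruence lattices omit a certain $6$-element lattice, and has a difference term exactly when they omit a certain $17$-element lattice. The second result answers a question of McKenzie in a strong form.
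\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A variety $\V$ \emph{admits} a lattice $\m L$ if $\m L$ embeds in $\Con(\m A)$ for some $\m A\in\V$. Otherwise $\V$ \emph{omits} $\m L$. The first theorem about this notion comes from R.~Dedekind \cite{dedekind}: the congruence modular varieties are those that omit the pentagon $\m N_5$. K.~A.~Kearnes and E.~W.~Kiss \cite{shape}, extending work of D.~Hobby and R.~McKenzie \cite{hm} on locally finite varieties, proved several more. A variety is congruence meet semidistributive if and only if it omits $\m M_3$. There are $7$-element lattices $\m D_1$ and $\m D_2$ such that a variety has a Taylor term if and only if it omits $\m D_1$, and satisfies a nontrivial congruence identity if and only if it omits $\m D_2$.

The two classes in which most of nonmodular commutator theory is carried out are missing from this list. They are the varieties with a difference term and the varieties with a weak difference term. Each has several characterizations by properties of congruences; see \cite{diff,lipparini,ks,relative,tolerances}. These involve the commutator or the relational product, so they refer to more than the abstract congruence lattice. McKenzie asked in \cite[Question~2]{vanderbilt} whether a variety must have a difference term if its abelian congruences permute with all congruences. We show that a purely lattice-theoretic consequence of his hypothesis is already sufficient, and that each of the two classes is defined by one omitted finite lattice.

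Let $\m W$ be the $6$-element lattice obtained from $\m M_3$ by doubling an atom. Let $\m P$ be the $17$-element congruence lattice of the semigroup $\mathbb Z_2\times\mathbb Z_2\times\mathbb S_2$, where $\mathbb S_2$ is the $2$-element semilattice. We prove that the following are equivalent for an arbitrary variety $\V$:
\begin{itemize}
\item $\V$ has a weak difference term.
\item $\V$ omits $\m W$.
\end{itemize}
See Theorem~\ref{mainW}. We also prove that the following are equivalent:
\begin{itemize}
\item $\V$ has a difference term.
\item Throughout $\V$, abelian congruences permute with all congruences.
\item $\V$ omits $\m P$.
\end{itemize}
See Theorem~\ref{mainP}. Neither local finiteness nor idempotence is assumed.

These two theorems are the primary results. Among the secondary results, we show that a variety with no Taylor term admits every lattice (Theorem~\ref{all}). We also solve Problem~2.2 of \cite{64} on residually finite varieties (Theorem~\ref{rs}), and extend two theorems of R.~Freese and P.~Lipparini \cite{fl} beyond varieties with a weak difference term (Theorems~\ref{spaces} and~\ref{planes}).

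The closest earlier work is \cite{relative}. There Kearnes proves that a variety has a weak difference term if and only if no pentagon lies below an abelian congruence. We use a technique from that proof, in which one-sided difference terms are read off from a Maltsev chain confined to one congruence class and are then composed \cite[Claim~4.7]{relative}. A pentagon does not force its members to be abelian, so we need larger configurations, and we must determine all of their meets and joins. We do this with the linear commutator of \cite{ks} and a lemma on the coefficients of idempotent terms (Lemma~\ref{zerosum}).

For background on centrality and Maltsev conditions, see Chapter~2 of \cite{shape}. We write $\cap$ and $+$ for meet and join, $\C(\alpha,\beta;\delta)$ for the centralizer relation, and $[\alpha,\beta]$ for the term condition commutator.

\section{Both lattices occur in varieties with a Taylor term}\label{examples}

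The lattice $\m W$ is drawn in Figure~\ref{figW}.

\begin{figure}[ht]
\setlength{\unitlength}{1mm}
\begin{picture}(30,40)(0,-5)
\put(15,0){\circle*{1.2}}\put(15,30){\circle*{1.2}}
\put(0,15){\circle*{1.2}}\put(15,15){\circle*{1.2}}
\put(25,10){\circle*{1.2}}\put(25,20){\circle*{1.2}}
\put(15,0){\line(-1,1){15}}\put(15,0){\line(0,1){30}}
\put(15,0){\line(1,1){10}}\put(25,10){\line(0,1){10}}
\put(15,30){\line(1,-1){10}}\put(15,30){\line(-1,-1){15}}
\put(-6,14){$\beta_2$}\put(9,14){$\beta_3$}
\put(27,9){$\delta$}\put(27,19){$\beta_1$}
\put(14,32){$\alpha$}\put(13.5,-5){$\Delta$}
\end{picture}
\caption{\sc The lattice $\m W$.}\label{figW}
\end{figure}

\begin{example}\label{hexagon}
This is a variant of \cite[Example~4.4]{relative}. Equip the hexagon
\[
\{(u,v)\in\mathbb R^2 : |u|,\ |v|,\ |u-v|\leq 1\}
\]
with the midpoint operation, which is a Taylor operation. Let $\beta_1,\beta_2,\beta_3$ be the kernels of $v$, $u$ and $u-v$. They are the atoms of a copy of $\m M_3$. Let $\delta$ be obtained from $\beta_1$ by breaking the edge $v=1$ into singletons. A midpoint lies on this edge only if both arguments do, so $\delta$ is a congruence. Every $\beta_2$-class and every $\beta_3$-class meets the $\delta$-class $v=0$. Hence $\delta+\beta_2=\delta+\beta_3=1$, and we have a copy of $\m W$.
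\end{example}

The lattice $\m P$ is the disjoint union of two sublattices. One consists of the twelve pairs $(U,U')\in\m M_3^2$ with $U\leq U'$. The other is a copy $\{Z^* : Z\in\m M_3\}$ of $\m M_3$. The remaining meets and joins are
\begin{equation}\label{P}
(U,U')\cap Z^*=(U\cap Z,\,U'\cap Z),\qquad (U,U')+Z^*=(U'+Z)^*.
\end{equation}

\begin{example}\label{semigroup}
Identify $\m M_3$ with the subgroup lattice of $K=\mathbb Z_2\times\mathbb Z_2$, and let $\mathbb S_2=\langle\{0,1\};\cdot\rangle$. On the semigroup $K\times\mathbb S_2$, let $(U,U')$ be the partition into cosets of $U$ on $K\times\{1\}$ and cosets of $U'$ on $K\times\{0\}$. Let $Z^*$ be the kernel of the projection onto $K/Z$. These are all of the congruences, and they satisfy \eqref{P}. The variety generated by this semigroup has the weak difference term $xyz$.
\end{example}

The variety in Example~\ref{semigroup} admits $\m M_3$, $\m N_5$ and all finite distributive lattices. Thus no lattice with fewer than six elements can replace $\m W$ in Theorem~\ref{mainW}.

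\section{Results that need no Taylor term}\label{facts}

\begin{df}
A ternary term $d$ is a \emph{weak difference term} for $\V$ if $d(a,b,b)=a=d(b,b,a)$ whenever $(a,b)$ lies in an abelian congruence of a member of $\V$. It is a \emph{difference term} if, in addition, $\V\models d(x,x,y)\approx y$.
\end{df}

We recall three facts from \cite[Theorem~2.19]{shape}. The relation $\C(\beta,\alpha;0)$ is inherited by smaller $\alpha$ and $\beta$, it is preserved by joins in $\beta$, and it holds when $\alpha\cap\beta=0$. Consequently,
\begin{equation}\label{sd}
\alpha\cap\beta=\alpha\cap\gamma=0\quad\Longrightarrow\quad \alpha\cap(\beta+\gamma)\text{ is abelian}.
\end{equation}
In particular, the atoms of a copy of $\m M_3$ with least element $0$ are abelian. This gives the easy halves of our theorems. The permutability statements in the next lemma are well known.

\begin{lm}\label{easy}
\mbox{}
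\begin{enumerate}
\item If $\V$ has a weak difference term, then any two abelian congruences of a member of $\V$ permute, and $\V$ omits $\m W$.
\item If $\V$ has a difference term, then abelian congruences permute with all congruences throughout $\V$. Any variety with the latter property omits $\m P$.
\end{enumerate}
\end{lm}

\begin{proof}
Suppose that $\delta$ is abelian and $a\mathrel\delta b\mathrel\beta c$. If $d$ is a difference term, or if $d$ is a weak difference term and $\beta$ is abelian, then
\[
a=d(a,b,b)\mathrel\beta d(a,b,c)\mathrel\delta d(b,b,c)=c.
\]
Hence $\delta$ and $\beta$ permute.

On the other hand, if $\delta<\gamma\leq\delta+\beta$ and $\gamma\cap\beta=0$, then $\delta$ and $\beta$ do not permute, since $\gamma\cap(\delta\circ\beta)=\delta$. Given a copy of $\m W$ or $\m P$, pass to a quotient algebra so that its least element is $0$. In $\m W$ take $(\delta,\gamma,\beta)=(\delta,\beta_1,\beta_2)$. Here $\delta$ and $\beta$ are abelian by \eqref{sd}. In $\m P$ take $(\delta,\gamma,\beta)=((0,U),(U,U),0^*)$ for an atom $U$ of $\m M_3$. Here $\delta$ is abelian by \eqref{sd}.
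\end{proof}

Next we pass from the idempotent reduct of a variety to the variety itself. An \emph{idempotent model} of $\V$ is a nonempty algebra $\m B$ that has an operation $t^{\m B}$ for each idempotent term $t$ of $\V$, where $t\mapsto t^{\m B}$ is a homomorphism from the idempotent clone of $\V$. Call $\m B$ \emph{linear} if $B$ is a subset of a module and each $t^{\m B}$ is the restriction of a linear form $\sum r_ix_i$.

Given an idempotent model $\m B$, let $\m F_B$ be the free $\V$-algebra over the set $B$. Let $\mu$ be the kernel of the homomorphism $\m F_B\to\m F_{\V}(x)$ that sends $B$ to $x$. The $\mu$-class $I$ containing $B$ consists of the elements $t(\m b)$ with $t$ idempotent, and $\pi(t(\m b))=t^{\m B}(\m b)$ defines a map $\pi\colon I\to B$. For $\sigma\in\Con(\m B)$, put
\[
\sigma^\sharp=\{(u,v)\in\mu : \pi p(u)\mathrel\sigma\pi p(v)
\text{ for all } p\in\mathrm{Pol}_1(\m F_B)\text{ with }p(u)\in I\}.
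\]
This is the familiar construction of a largest congruence with a prescribed restriction; compare \cite[Chapter~2]{hm}. It need not preserve joins in general. Item~(2) below gives a case in which it does.

\begin{lm}\label{transfer}
\mbox{}
\begin{enumerate}
\item The map $\sigma\mapsto\sigma^\sharp$ is a meet-preserving injection from $\Con(\m B)$ to $\Con(\m F_B)$. For $u,v\in I$, we have $u\mathrel{\sigma^\sharp}v$ if and only if $\pi(u)\mathrel\sigma\pi(v)$.
\item Suppose that $\m B$ is linear and $\m L\leq\Con(\m B)$. If each member of $\m L$ is the kernel of an endomorphism $e$ of $\m B$ with $e\circ e=e$, then $\V$ admits $\m L$.
\end{enumerate}
\end{lm}

\begin{proof}
If $u\mathrel\mu v$, then $p(u)\in I$ exactly when $p(v)\in I$. It follows that $\sigma^\sharp$ is an equivalence relation. It is closed under unary polynomials, and $\sharp$ preserves meets. Write a unary polynomial as $p(z)=q(z,\m c)$ with $\m c$ in $B$. If $u$ and $p(u)$ lie in $I$, then $q$ is idempotent and $\pi p(u)=q^{\m B}(\pi(u),\m c)$. This formula and the choice $p(z)=z$ give the description of $\sigma^\sharp$ on $I$. Injectivity follows, so (1) holds.

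For (2), it is enough to show that
\begin{equation}\label{sharpjoin}
\sigma^\sharp=0^\sharp+\Cg^{\m F_B}(\sigma)\qquad(\sigma\in L),
\end{equation}
because the right side preserves joins. The inclusion $\supseteq$ follows from (1). Let $\sigma=\ker e$, and choose $(s(\m b),t(\m b))\in\sigma^\sharp$. Modulo $\Cg^{\m F_B}(\sigma)$ we may replace $\m b$ by $e\m b$, so it suffices to prove that $(s(e\m b),t(e\m b))\in0^\sharp$.

Suppose that $q(z,\m c)$ maps the $\mu$-class of these elements into $I$. Then $f(\m x,\m z)=q(s(\m x),\m z)$ and $h(\m x,\m z)=q(t(\m x),\m z)$ are idempotent terms. They agree when the variables $\m x$ are identified, since $s(\m b)\mathrel\mu t(\m b)$. In $\m B$ we have $f(\m b,\m c)\mathrel\sigma h(\m b,\m c)$, and applying $e$ gives $f(e\m b,e\m c)=h(e\m b,e\m c)$. For a constant tuple $\m a$, linearity gives
\begin{align*}
f(e\m b,\m c)-f(e\m b,e\m c)&=f(\m a,\m c)-f(\m a,e\m c)\\
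&=h(\m a,\m c)-h(\m a,e\m c)=h(e\m b,\m c)-h(e\m b,e\m c).
\end{align*}
Thus $f(e\m b,\m c)=h(e\m b,\m c)$, which proves \eqref{sharpjoin}.
\end{proof}

\begin{thm}\label{all}
A variety with no Taylor term admits every lattice.
\end{thm}

\begin{proof}
By \cite[Corollaries~5.2 and~5.3]{taylor}, the idempotent clone of such a variety has a homomorphism to the clone of projections. So every nonempty set $B$ is an idempotent model. It is linear, being a subset of the free abelian group on $B$. Every equivalence relation on $B$ is the kernel of a retraction onto a set of representatives. By Lemma~\ref{transfer} the variety admits all partition lattices, and every lattice embeds in one of these \cite{whitman}.
\end{proof}

We finish this section by setting up the linearization that underlies the linear commutator of \cite{ks}. Fix $\m A\in\V$ and $\alpha\in\Con(\m A)$. Let $G$ be the abelian group with a generator $[a]$ for each $a\in A$ and with relations
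\begin{equation}\label{relations}
[t(\m a,\m u)]-[t(\m a,\m v)]=[t(\m b,\m u)]-[t(\m b,\m v)],
\end{equation}
where $t$ is a term, $\m a\mathrel\alpha\m b$ and $\m u\mathrel\alpha\m v$. For $w\in A$, let $N_w\leq G$ be generated by the differences $[a]-[w]$ with $a\mathrel\alpha w$. This subgroup depends only on $w/\alpha$.

A unary polynomial $f$ carries each relation \eqref{relations} to another one. It therefore induces an endomorphism $f_*\colon[a]\mapsto[f(a)]$ of $G$, which maps $N_w$ into $N_{f(w)}$. For a term $t$ and a tuple $\m w$, let
\[
\partial_it(\m w)\colon N_{w_i}\to N_{t(\m w)}
\]
be the map induced by $t(w_1,\dots,w_{i-1},z,w_{i+1},\dots,w_n)$. By \eqref{relations}, it depends only on the $\alpha$-classes of the $w_j$. Changing one argument at a time yields
\begin{equation}\label{linear}
[t(\m a)]-[t(\m w)]=\sum_i\partial_it(\m w)\bigl([a_i]-[w_i]\bigr)
\qquad\text{if }\m a\mathrel\alpha\m w.
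\end{equation}
This formula determines the maps $\partial_it(\m w)$. Applying it twice to a composite term shows that they obey the usual chain rule.

If $t$ is idempotent, we call the maps $t_i=\partial_it(w,\dots,w)\in\End(N_w)$ its \emph{coefficients at $w$}. By the chain rule, coefficients add when variables are identified and multiply when one term is substituted into another. In particular, $\sum t_i=1$.

The following case will be used most often, and its notation is fixed from now on:
\begin{itemize}
\item $\m F=\m F_\V(x,y)$ plays the role of $\m A$, and $\theta=\Cg^{\m F}(x,y)$ plays the role of $\alpha$.
\item $\varepsilon$ is the endomorphism of $\m F$ that sends both $x$ and $y$ to $x$. Its kernel is $\theta$.
\item $N=N_x=N_y$ and $g=[y]-[x]$.
\item $R\leq\End(N)$ is the ring generated by all coefficients at $x$.
\end{itemize}
Coefficients are taken at $x\in F$ unless we say otherwise. Let $J$ be the set of $r\in R$ for which some idempotent ternary term has coefficients $(r,-r,1)$. Let $J_0$ be the set of first coefficients of the terms $s$ with $\V\models s(x,x,y)\approx y$. Such a term is idempotent and has coefficients $(s_1,-s_1,1)$.

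\begin{lm}\label{groups}
$J$ and $J_0$ are additive subgroups of $R$. If $r\in R$ and $rg=0$, then $r=0$.
\end{lm}

\begin{proof}
In both cases the third projection witnesses $0$. If $s$ and $s'$ witness $r$ and $r'$, then $s(v,u,w)$ witnesses $-r$ and $s(u,v,s'(u,v,w))$ witnesses $r+r'$.

Let $a\mathrel\theta x$. The endomorphism of $\m F$ given by $x\mapsto x$, $y\mapsto a$ preserves $\theta$, so it induces an endomorphism of $G$. The induced map sends $N$ into $N$ and sends $g$ to $[a]-[x]$. It commutes with each coefficient, because a coefficient is induced by a polynomial whose only parameter is $x$. Hence $rg=0$ implies that $r$ kills every generator $[a]-[x]$ of $N$.
\end{proof}

\section{Main results}\label{main}

Theorem~\ref{all} reduces our task to varieties with a Taylor term. We use that hypothesis through two known theorems.

\begin{thm}[{Kearnes and Szendrei, \cite[Section~2 and Corollary~4.5]{ks}}]\label{KS}
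If $\V$ has a Taylor term, $\m A\in\V$ and $\alpha\in\Con(\m A)$, then the kernel of the map $A\to G$, $a\mapsto[a]$, is $[\alpha,\alpha]$.
\end{thm}

In the language of \cite{ks}, this kernel is the linear commutator of $\alpha$ with itself, and the linear and symmetric commutators agree.

\begin{thm}[Ol\v s\'ak, \cite{olsak}]\label{O}
A variety with a Taylor term has an idempotent term $o$ satisfying
\[
o(x,y,y,y,x,x)\approx o(y,x,y,x,y,x)\approx o(y,y,x,x,x,y).
\]
\end{thm}

\begin{lm}\label{criterion}
If $\V$ has a Taylor term, then any idempotent term $d$ with coefficients $(1,-1,1)$ is a weak difference term for $\V$.
\end{lm}

\begin{proof}
By \eqref{linear}, $[d(x,y,y)]=[x]=[d(y,y,x)]$. By Theorem~\ref{KS}, these three elements of $\m F$ are congruent modulo $[\theta,\theta]$. Suppose that $(a,b)$ lies in an abelian congruence of $\m A\in\V$, and let $\varphi\colon\m F\to\m A$ send $x,y$ to $a,b$. Then $\C(\theta,\theta;\ker\varphi)$ holds, so $[\theta,\theta]\leq\ker\varphi$. Hence $d(a,b,b)=a=d(b,b,a)$.
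\end{proof}

For the next lemma, coefficients may be taken at any element $w$ of any $\m A\in\V$, relative to any congruence. Call $\rho\in\End(N_w)$ \emph{$m$-fold} if some idempotent term has at least $m$ variables with coefficient $\rho$. After identifying the other variables, or adding a dummy variable, we may assume that this term has coefficients $(\rho,\dots,\rho,1-m\rho)$.

\begin{lm}\label{fold}
If $\V$ has a Taylor term and $m\geq1$, then $1$ is a sum of $m$-fold elements.
\end{lm}

\begin{proof}
Comparing the coefficients of $y$ in Theorem~\ref{O} gives
\[
o_2+o_3+o_4=o_1+o_3+o_5=o_1+o_2+o_6.
\]
We may therefore define
\[
\rho_1=o_1+o_5=o_2+o_4,\quad
\rho_2=o_3+o_4=o_1+o_6,\quad
\rho_3=o_2+o_6=o_3+o_5.
\]
Each $\rho_i$ is displayed as a sum over two disjoint pairs of variables, so it is $2$-fold. Also $\rho_1+\rho_2+\rho_3=\sum o_i=1$.

If $s$ shows that $\rho$ is $k$-fold and $t$ shows that $\rho'$ is $\ell$-fold, then $s(t(\m x_1),\dots,t(\m x_n))$, with disjoint tuples of variables, shows that $\rho\rho'$ is $k\ell$-fold. Now expand $1=(\rho_1+\rho_2+\rho_3)^m$.
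\end{proof}

There may be no term operation that adds coefficients taken from different terms. Lemma~\ref{fold} provides a substitute.

\begin{lm}\label{zerosum}
Assume that $\V$ has a Taylor term. If $c_1,\dots,c_m$ are coefficients of idempotent terms and $c_1+\dots+c_m=0$, then $c_1\in J$.
\end{lm}

\begin{proof}
By identifying variables, choose idempotent binary terms $b^i$ with coefficients $(c_i,1-c_i)$. Let $\rho$ be $m$-fold, and let $t$ have coefficients $(\rho,\dots,\rho,1-m\rho)$. In the idempotent term
\[
t\bigl(b^1(u,w),\,b^2(v,w),\dots,b^m(v,w),\,w\bigr),
\]
the coefficient of $u$ is $\rho c_1$ and the coefficient of $v$ is $\rho(c_2+\dots+c_m)=-\rho c_1$. The coefficient of $w$ must then be $1$. Thus $\rho c_1\in J$ for every $m$-fold $\rho$. Lemmas~\ref{groups} and~\ref{fold} give $c_1\in J$.
\end{proof}

We can now prove the first primary result. The hexagon of Example~\ref{hexagon} is the projection of a cube along a main diagonal. The proof builds such a cube in $\V$.

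\begin{thm}\label{mainW}
A variety has a weak difference term if and only if it omits $\m W$.
\end{thm}

\begin{proof}
By Lemma~\ref{easy} and Theorem~\ref{all}, it remains to show that $\V$ admits $\m W$ when it has a Taylor term but no weak difference term.

Let $\m T$ be the subalgebra of $\m F^3$ generated by $Q=\{x,y\}^3$. The three coordinates of any $a\in T$ are $\theta$-related. Let $\alpha=\{(a,b)\in T^2 : a_1\mathrel\theta b_1\}$. For $\{i,j,k\}=\{1,2,3\}$, let
\[
\beta_k=\{(a,b)\in\alpha : [a_i]-[a_j]=[b_i]-[b_j]\}.
\]
These are congruences, by \eqref{linear} and the fact that the maps in that formula depend only on $\theta$-classes. Any two of the three differences determine the third, so the three pairwise meets of the $\beta_k$ equal one congruence $\Delta$. Put
\[
D=\{e\in Q : e_2=e_3\},\qquad \delta=\Delta+\Cg^{\m T}(D\times D).
\]
Then $\Delta\leq\delta\leq\beta_1$.

\begin{clm}\label{joins}
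$\delta+\beta_2=\delta+\beta_3=\beta_2+\beta_3=\alpha$.
\end{clm}

\noindent{\it Proof of Claim~\ref{joins}.}
A congruence that collapses $Q$ relates each $a\in T$ to $(\varepsilon(a_1),\varepsilon(a_1),\varepsilon(a_1))$, so it contains $\alpha$. It is thus enough to show that each join collapses $Q$. Two members of $Q$ that differ only in coordinate $k$ are $\beta_k$-related. Hence every member of $Q$ is $\beta_2$-related to a member of $D$, and likewise for $\beta_3$. This settles the first two joins. Modulo $\beta_2+\beta_3$, every member of $Q$ is related to $(x,x,x)$ or $(y,y,y)$, and these two are $\Delta$-related.
\cqed

\begin{clm}\label{strict}
$\delta\neq\beta_1$.
\end{clm}

\noindent{\it Proof of Claim~\ref{strict}.}
The triples $(x,y,x)$ and $(y,y,x)$ lie in the $\beta_1$-class
\[
X=\{a\in T : a_1\mathrel\theta x,\ [a_2]-[a_3]=g\}.
\]
Suppose that they are $\delta$-related. Then they are joined by a chain inside $X$ in which each link either lies in $\Delta$ or has the form $(f(e),f(e'))$ with $f\in\mathrm{Pol}_1(\m T)$ and $e,e'\in D$. We follow the value of $\lambda(a)=[a_1]-[a_3]$ along the chain. It starts at $0$, ends at $g$, and is unchanged by a link in $\Delta$.

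For a link of the second kind, write $f(z)=s(z,\m q)$, where $s$ is a $9$-ary term and $\m q$ lists $Q$. The first coordinate of $f(e)$ is $\theta$-related to $x$, so $s$ is idempotent. Let $r$ be its coefficient at $z$, and let $s_q$ be its coefficient at the place occupied by $q\in Q$. Let $c_+$, $c_-$ and $c_0$ be the sums of the $s_q$ over those $q$ with $(q_2,q_3)=(y,x)$, with $(q_2,q_3)=(x,y)$, and with $q_2=q_3$, respectively. Each of these sums is a coefficient of an idempotent term, and
\[
r+c_++c_-+c_0=1.
\]
Since $e_2=e_3$ and $f(e)\in X$, formula \eqref{linear} gives $(c_+-c_-)g=g$. By Lemma~\ref{groups}, $c_+-c_-=1$. Subtracting, we obtain
\[
r+c_-+c_-+c_0=0,
\]
so $r\in J$ by Lemma~\ref{zerosum}. The values $\lambda(e)$ and $\lambda(e')$ lie in $\{0,g,-g\}$, and therefore
\[
\lambda(f(e'))-\lambda(f(e))=r\bigl(\lambda(e')-\lambda(e)\bigr)\in Jg.
\]
Summing over the chain gives $g\in Jg$, so $1\in J$ by Lemma~\ref{groups}. Now Lemma~\ref{criterion} provides a weak difference term, contrary to assumption.
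\cqed

The two claims show that the labels in Figure~\ref{figW} define a homomorphism $\m W\to\Con(\m T)$ that separates $\delta$ from $\beta_1$. Any other pair of distinct elements of $\m W$ lies in a copy of $\m M_3$ containing $\Delta$ and $\alpha$. As $\m M_3$ is simple, identifying such a pair would collapse all of $\m W$. The homomorphism is therefore an embedding.
\end{proof}

The second primary result is proved in a similar order. We construct a lattice homomorphism, and show that it can fail to be injective only if the desired term exists.

\begin{thm}\label{mainP}
The following are equivalent for a variety $\V$.
\begin{enumerate}
\item $\V$ has a difference term.
\item If $\m A\in\V$, $\alpha,\beta\in\Con(\m A)$ and $\alpha$ is abelian, then $\alpha\circ\beta=\beta\circ\alpha$.
\item $\V$ omits $\m P$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{easy} gives (1)$\Rightarrow$(2)$\Rightarrow$(3). By Theorem~\ref{all}, it remains to show that $\V$ admits $\m P$ when it has a Taylor term but no difference term.

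For $w\in F$, let $K_w\leq N_w$ be generated by the elements $f_*(g)$, where $f\in\mathrm{Pol}_1(\m F)$ and $f(x)=w$. Composing polynomials shows that
\begin{equation}\label{closed}
\partial_it(\m w)(K_{w_i})\subseteq K_{t(\m w)}.
\end{equation}

\begin{clm}\label{K}
$K_{\varepsilon(w)}=N_w$ for every $w\in F$, but $K_y\neq N$.
\end{clm}

\noindent{\it Proof of Claim~\ref{K}.}
If $a=t(x,y)$ is $\theta$-related to $w$, then $f(z)=t(x,z)$ satisfies $f(x)=\varepsilon(w)$ and $f_*(g)=[a]-[\varepsilon(w)]$. These differences generate $N_w$.

Now let $f(z)=s(z,x,y)$ be any polynomial with $f(x)=y$. Then $\V\models s(x,x,y)\approx y$, and $f_*(g)=s_1g\in J_0g$. By Lemma~\ref{groups}, $K_y\subseteq J_0g$, and $g\in K_y$ would imply $1\in J_0$. A term witnessing $1\in J_0$ satisfies $s(x,x,y)\approx y$ and has coefficients $(1,-1,1)$. By Lemma~\ref{criterion} it is a difference term. Hence $g\notin K_y$.
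\cqed

Define an algebra $\m E$ on $\{(w,n) : w\in F,\ n\in N_w^2\}$ by
\[
t\bigl((w_1,n_1),\dots,(w_k,n_k)\bigr)=\Bigl(t(\m w),\ \sum_i\partial_it(\m w)(n_i)\Bigr)
\]
for each basic operation $t$, where the maps act coordinatewise on pairs. By the chain rule this formula holds for all terms. Its right side depends only on $t^{\m F}$, so $\m E\in\V$.

For an abelian group $H$, index the subgroups
\[
0,\quad H\times0,\quad 0\times H,\quad \{(h,h) : h\in H\},\quad H^2
\]
as $U(H)$, $U\in\m M_3$. The map $U\mapsto U(H)$ is a lattice homomorphism, and it is injective if $H\neq0$. For $U\leq U'$, put
\[
H_w(U,U')=U(N_w)+U'(K_w).
\]
Define $\Phi\colon\m P\to\Con(\m E)$ by
\begin{align*}
\Phi(U,U')&=\{((w,n),(w,n')) : n-n'\in H_w(U,U')\},\\
\Phi(Z^*)&=\{((w,n),(w',n')) : w\mathrel\theta w',\ n-n'\in Z(N_w)\}.
\end{align*}
The first relation is a congruence by \eqref{closed}. The second is a congruence because $\partial_it(\m w)$ depends only on $\theta$-classes.

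\begin{clm}\label{hom}
$\Phi$ is a lattice homomorphism.
\end{clm}

\noindent{\it Proof of Claim~\ref{hom}.}
This is clear on the starred elements, and it is clear that $H_w$ preserves joins. Let $\kappa_w\colon N_w^2\to(N_w/K_w)^2$ be the natural map. Since $U'(N_w)\cap K_w^2=U'(K_w)$, the modular law gives
\[
H_w(U,U')=U'(N_w)\cap\bigl(U(N_w)+K_w^2\bigr)
=U'(N_w)\cap\kappa_w^{-1}\bigl(U(N_w/K_w)\bigr).
\]
So $H_w$ also preserves meets, and $\Phi$ is a homomorphism on the pairs.

It remains to check \eqref{P}. The formula for meets follows from
\[
\Phi(U,U')\cap\Phi(Z^*)=\Phi(U,U')\cap\Phi(Z,Z).
\]
For joins, note that $\Phi(U,U')\leq\Phi(U'^*)$. Conversely, suppose that $(w,n)$ and $(w',n')$ are related by $\Phi(U'^*)$. Claim~\ref{K} gives
\[
(w,n)\mathrel{\Phi(0^*)}(\varepsilon(w),n)\mathrel{\Phi(0,U')}(\varepsilon(w),n')\mathrel{\Phi(0^*)}(w',n').
\]
Thus $\Phi(U,U')+\Phi(0^*)=\Phi(U'^*)$. Join both sides with $\Phi(Z^*)$.
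\cqed

By Claim~\ref{K}, $K_x=N$, and both $N$ and $N/K_y$ are nonzero. Hence $\Phi(U,U')$ determines $U'$ and $U$, through
\[
H_x(U,U')=U'(N)\quad\text{and}\quad\kappa_y(H_y(U,U'))=U(N/K_y).
\]
Likewise $\Phi(Z^*)$ determines $Z$. Finally, every $\Phi(Z^*)$ relates $(x,0)$ to $(y,0)$, while no $\Phi(U,U')$ does. So $\Phi$ is an embedding.
\end{proof}

\section{Outro}

\subsection{A question from \cite{vanderbilt}}

McKenzie's Question~2 asks whether Items~(1) and~(2) of Theorem~\ref{mainP} are equivalent, so the answer is affirmative. This particular equivalence can also be deduced from Theorem~4.5 and Lemma~4.27 of \cite{relative}, although the question is not discussed there. Those results produce pentagons with prescribed commutator relations. Item~(3) is a condition on the abstract lattices alone. Together with Theorem~\ref{mainW}, it shows that if two varieties admit the same lattices of at most $17$ elements, and one of them has a difference term or a weak difference term, then so does the other.

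\subsection{A problem from \cite{64}}

Problem~2.2 of \cite{64} asks whether a residually finite variety can fail to be congruence distributive while all of its finitely generated subvarieties are congruence distributive. Each subdirectly irreducible member of a residually finite variety is finite, so the next theorem gives a negative answer. The deep ingredient is from \cite{shape}. Lemma~\ref{transfer} lets us verify its hypothesis one subdirectly irreducible algebra at a time.

\begin{thm}\label{rs}
Let $\V$ be residually small. If each subdirectly irreducible member of $\V$ generates a congruence distributive variety, then $\V$ is congruence distributive.
\end{thm}

\begin{proof}
We first show that the idempotent clone of $\V$ has no homomorphism to the clone of $\langle\{0,1\};\wedge\rangle$. Otherwise we obtain an idempotent model $\m B$ on $\{0,1\}$. Let $\nu\in\Con(\m F_B)$ be the image of the equality relation under $\sharp$. Choose $\psi\geq\nu$ maximal with $(0,1)\notin\psi$, so that $\m F_B/\psi$ is subdirectly irreducible. A pair in $(\psi\cap\mu)-\nu$ would have a polynomial image in $I$ whose entries have different values under $\pi$. By Lemma~\ref{transfer}(1), this would force $(0,1)\in\psi$. Hence $\psi\cap\mu=\nu$.

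Let $d_0,\dots,d_n$ be J\'onsson terms \cite{jonsson67} for $\m F_B/\psi$. The elements $d_i(1,0,1)$ and $d_i(1,1,1)$ of $\m F_B$ are related by $\psi\cap\mu=\nu$. Let $p$ be a unary polynomial that maps their $\mu$-class into $I$. The function
\[
h(a,b,c)=\pi p\bigl(d_i(a,b,c)\bigr)\qquad(a,b,c\in B)
\]
is a semilattice polynomial, so it is a constant or a meet of variables. Since $h(1,0,1)=h(1,1,1)$, it does not depend on its middle variable. As $p$ was arbitrary, $d_i(0,0,1)\mathrel\nu d_i(0,1,1)$ for every $i$. The J\'onsson identities now give $(0,1)\in\psi$, a contradiction.

There are finitely many semilattice term operations of each arity. By compactness, $\V$ satisfies an idempotent Maltsev condition that fails in semilattices. Kearnes and Kiss proved that such a variety satisfies a nontrivial congruence identity, and that a residually small variety with a nontrivial congruence identity is congruence modular \cite[Theorem~A.2 and Chapter~9]{shape}. So $\V$ is congruence modular.

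If $\V$ is not congruence distributive, then some $\m A\in\V$ has a nonzero abelian congruence $\alpha$. Choose a completely meet irreducible congruence $\eta\not\geq\alpha$. By modular commutator theory \cite{fm}, $(\alpha+\eta)/\eta$ is a nonzero abelian congruence of $\m A/\eta$. This is impossible, since $\m A/\eta$ generates a congruence distributive variety.
\end{proof}

\subsection{Two theorems from \cite{fl}}

Freese and Lipparini prove that a variety that has a weak difference term and is not congruence meet semidistributive admits the subspace lattices of all finite dimensional spaces over some prime field \cite[Theorem~6.1]{fl}. A related result under a permutability hypothesis is in \cite{abf}. No such hypothesis is needed for admission, although our embeddings, unlike those of \cite{fl}, are not claimed to preserve covers.

\begin{thm}\label{spaces}
If $\V$ is not congruence meet semidistributive, then there is a prime field $k$ such that $\V$ admits the subspace lattice of every $k$-vector space.
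\end{thm}

\begin{proof}
By Theorem~\ref{all} we may assume that $\V$ has a Taylor term. By \eqref{sd}, applied in a quotient, some member of $\V$ has a nonzero abelian congruence. As in the proof of Lemma~\ref{criterion}, it follows that $(x,y)\notin[\theta,\theta]$. Thus $g\neq0$ and $R\neq0$. Take $k=\mathbb Q$ if $R$ has characteristic $0$. Otherwise take $k=\mathbb F_p$, where $p$ divides the characteristic. In both cases $R'=R\otimes_{\mathbb Z}k$ is nonzero.

For a $k$-space $Y$, the $R$-module $R'\otimes_kY$ is a linear idempotent model of $\V$, with $t$ acting as $\sum t_ix_i$. The map $Z\mapsto R'\otimes_kZ$ embeds the subspace lattice of $Y$ into the submodule lattice, and its values are direct summands. Apply Lemma~\ref{transfer}(2).
\end{proof}

They also prove that a variety with a weak difference term omits the subspace lattice of every non-Desarguesian projective plane \cite[Section~5]{fl}. We can identify exactly when such a lattice is omitted.

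\begin{thm}\label{planes}
Let $\m L$ be the subspace lattice of a non-Desarguesian projective plane. A variety omits $\m L$ if and only if it has a Taylor term.
\end{thm}

\begin{proof}
One direction is Theorem~\ref{all}. Suppose that $\V$ has a Taylor term and that $\m L\leq\Con(\m A)$ for some $\m A\in\V$. We may assume that $\m L$ has least element $0$. Let $\alpha$ be its largest element.

Each point $\gamma$ is disjoint from the other points, whose join is $\alpha$. Hence $[\alpha,\gamma]=0=[\gamma,\gamma]$. In the presence of a Taylor term, $[\alpha,\gamma]=0=[\gamma,\gamma\cap\alpha]$ implies $[\gamma,\alpha]=0$ \cite[Theorem~4.30]{relative}. Joining over all points gives $[\alpha,\alpha]=0$. By Theorem~\ref{KS}, the map $a\mapsto[a]$ for $\m A$ and $\alpha$ is injective.

Choose $w$ in a nonsingleton $\alpha$-class. For $\sigma\in L$, let $H(\sigma)\leq N_w$ be generated by the differences $[a]-[b]$ with $a,b\in w/\alpha$ and $a\mathrel\sigma b$. The map $H$ is nonconstant and preserves joins. To see that it preserves meets, write $z\in H(\sigma)\cap H(\tau)$ as
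\[
z=\sum_{i=1}^m\bigl([a_i]-[b_i]\bigr)=\sum_{i=1}^m\bigl([c_i]-[d_i]\bigr),
\qquad \m a\mathrel\sigma\m b,\quad \m c\mathrel\tau\m d,
\]
with all entries in $w/\alpha$. Let $\rho$ be $2m$-fold, and let $t$ have coefficients $(\rho,\dots,\rho,1-2m\rho)$ at $w$. By \eqref{linear},
\[
[t(\m a,\m d,w)]-[t(\m b,\m d,w)]=\rho z=[t(\m b,\m c,w)]-[t(\m b,\m d,w)].
\]
Hence $t(\m a,\m d,w)=t(\m b,\m c,w)$, and this element is related to $t(\m b,\m d,w)$ by both $\sigma$ and $\tau$. So $\rho z\in H(\sigma\cap\tau)$, and Lemma~\ref{fold} gives $z\in H(\sigma\cap\tau)$.

Since $\m L$ is simple, $H$ embeds it in the subgroup lattice of an abelian group. Such lattices are arguesian \cite{jonsson53}, and $\m L$ is not.
\end{proof}

\end{document}
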